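\documentclass{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[a4paper, total={6in, 8in}]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\ord}{ord}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\title{Sharp Shadow Bounds for Algebraic Point Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The shadow of a planar point set $P$ on a line is the set of points where that line meets the lines spanned by $P$. Roche-Newton and Warren conjectured that if no line contains more than $|P|^{1-\delta}$ points of $P$, then one of any two shadows has size $\gg|P|^{1+\epsilon}$, and they asked how large $\epsilon$ can be. The conjecture is known with $\epsilon=\delta/14$.

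For $0<\delta\leq 1/2$ we show that $\epsilon$ cannot exceed $\delta/2$, and that $\delta/2$ is the correct exponent for all algebraic configurations whose degree and logarithmic height are $|P|^{o(1)}$. More precisely, if such a set has $N$ points and at most $M\leq N/2$ of them are collinear, then any two of its shadows satisfy
\[
|S_1||S_2|\geq \frac{N^{3-o(1)}}{\max\{M,N^{1/2}\}}.
\]
This is sharp for every $M\geq N^{1/2}$. The proof replaces the energy of lines by a larger sieve that is uniform in the number field.
\end{abstract}

\section{Introduction}

\setlength{\parindent}{2.5em} \setlength{\parskip}{0.7em}

This paper concerns a geometric form of the sum-product problem. Let $P$ be a finite set in the real projective plane and let $l$ be a line that avoids $P$. The \emph{shadow} of $P$ on $l$ is
\[
S(P,l):=\{\,l\cap pq : p,q\in P,\ p\neq q\,\},
\]
where $pq$ denotes the line through $p$ and $q$. The shadow on the line at infinity is the set of directions determined by $P$. Ungar \cite{Ungar} proved that a non-collinear set has at least $|P|-1$ directions, and square grids show that a linear bound is the best possible.

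Now fix two distinct lines $l_1$ and $l_2$ that avoid $P$. Throughout the paper we write
\[
N=|P|,\qquad S_1=S(P,l_1),\qquad S_2=S(P,l_2),\qquad o=l_1\cap l_2 .
\]
Suppose that $P=\{(a,a^2):a\in A\}$, that $l_1$ is the line at infinity and that $l_2$ is the $y$-axis. Then $S_1$ and $S_2$ record the sums and the products of distinct elements of $A$. So one expects that the two shadows cannot both be small.

Roche-Newton and Warren \cite[Conjecture 8]{RW} conjectured that if no line contains more than $N^{1-\delta}$ points of $P$, then\footnote{We write $X\ll Y$, $Y\gg X$ or $X=O(Y)$ if $X\leq CY$ for an absolute constant $C$. In particular, no constant depends on the number field. Logarithms are natural.}
\begin{equation}\label{conj}
\max\{|S_1|,|S_2|\}\gg N^{1+\epsilon}
\end{equation}
for some $\epsilon=\epsilon(\delta)>0$. They proved cases of this for Cartesian products, using an incidence theorem of Rudnev and Shkredov \cite{RS} that involves the energy of a set of lines in the affine group. They also asked for the best value of $\epsilon$, and gave an example showing that $\epsilon\leq\delta$. The conjecture was proved by Petridis, Roche-Newton, Rudnev and Warren, who attribute an earlier form of the question to Yufei Zhao.

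\begin{Theorem}[{\cite[Corollary 2.4]{PRRW}}]\label{thm:PRRW}
The bound \eqref{conj} holds with $\epsilon=\delta/14$.
\end{Theorem}

As far as we know, this is the best bound in the literature. The same authors conjecture an optimal estimate for affine group energy, but even that estimate would give only $\epsilon=\delta/7$ in their argument.

\subsection{The optimal exponent}

We begin with an example that is better than the one in \cite{RW}.

\begin{Theorem}\label{thm:example}
For every $0<\delta\leq1/2$ there are arbitrarily large sets $P$ of $N$ rational points, with at most $N^{1-\delta}$ on any line, and two lines $l_1,l_2$ such that
\[
\max\{|S_1|,|S_2|\}\ll N^{1+\delta/2}.
\]
\end{Theorem}

Our main result is a matching lower bound under an arithmetic hypothesis. Let $L\geq2$. We say that $(P,l_1,l_2)$ has \emph{complexity at most $L$} if three conditions hold:
\begin{itemize}
\item the points and both lines are defined over a real number field of degree $d$;
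\item each of them has absolute logarithmic Weil height at most $H$;
\item $d(H+1)\leq L$.
\end{itemize}

\begin{Theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Suppose that $(P,l_1,l_2)$ has complexity at most $L$, and that no line contains more than $M$ points of $P$, where $M\leq N/2$. Then
\[
|S_1||S_2|\geq\frac{N^3}{\max\{M,N^{1/2}\}}\exp\left(-C\sqrt{\log N\log L}\right).
\]
In particular, if $0<\delta\leq 1/2$ and $L=N^{o(1)}$, then \eqref{conj} holds with $\epsilon=\delta/2-o(1)$.
\end{Theorem}

The hypothesis $L=N^{o(1)}$ allows rational coordinates with $N^{o(1)}$ digits, and it allows the degree of the field to grow with $N$. The example in Theorem \ref{thm:example} has complexity $O(\log N)$. So do the sets with which Bloom, Sawin, Schildkraut and Zhelezov \cite{BSSZ} disproved the sum-product conjecture over $\R$. The theorem therefore covers sets for which the divisor bound fails by a power of $N$.

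The product $|S_1||S_2|$ is the natural quantity to estimate. We show in Section \ref{sec:end} that for $M\geq N^{1/2}$ the value $N^3/M$ is attained, up to a constant, for every way of dividing it into two factors of size at least $N$. For a grid $A\times A$ of complexity $|A|^{o(1)}$, Theorem \ref{thm:main} shows that one of any two shadows has size at least $|A|^{5/2-o(1)}$. The exponent in \cite{RW,PRRW} is $15/7$.

Theorem \ref{thm:main} follows from two results. The first shows that the term $N^{1/2}$ is needed only for sets that concentrate on a curve of low degree.

\begin{Theorem}\label{thm:dichotomy}
There is an absolute constant $C$ with the following property. Suppose that $N\geq 2$ and that $(P,l_1,l_2)$ has complexity at most $L$. Let $M_0$ be the largest number of points of $P$ on a line through $o$. Then either some algebraic curve of degree at most $L^C$ contains at least $N/L^C$ points of $P$, or
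\[
|S_1||S_2|\geq\frac{N^3}{M_0}\exp\left(-C\sqrt{\log N\log L}\right).
\]
\end{Theorem}

The second extends Elekes' bound $|A+A||AA|\gg|A|^{5/2}$ from \cite{Elekes}, and has no arithmetic hypothesis.

\begin{Theorem}\label{thm:curve}
Let $P$ consist of $N\geq2$ real points on an irreducible curve of degree $D\geq2$. Then
\[
|S_1||S_2|\gg D^{-15}N^{5/2}.
\]
\end{Theorem}

Two questions remain open. First, we have not removed the hypothesis on complexity from Theorem \ref{thm:main}. Every real configuration can be replaced by an algebraic one with shadows of the same sizes, but we have no useful bound for the resulting $L$. For unrestricted real sets and $\delta\leq1/2$, the best exponent is therefore known only to lie between $\delta/14$ and $\delta/2$. Second, we do not determine the exponent for $\delta>1/2$. The case $\delta\to1$ contains the sum-product problem itself.

\subsection{Structure of this paper}

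The idea behind Theorem \ref{thm:dichotomy} is that the two points $l_1\cap pq$ and $l_2\cap pq$ carry common arithmetic information. Each of them records the primes modulo which the line $pq$ passes through $o$. We show that this list of primes takes about $N/M_0$ values or more. The pairs of corresponding shadow points then fill only a proportion of about $M_0/N$ of $S_1\times S_2$, although there are about $N^2$ such pairs.

In Section \ref{sec:sieve} we prove that the prime factors of a difference $a-a'$, together with $a$, often determine $a'$ up to a few choices. This is a version of Gallagher's larger sieve \cite{Gallagher}. It uses the positivity of logarithmic energy, as in the equidistribution theorem of Favre and Rivera-Letelier \cite{FRL}. The idea of using the product formula to compare a large fibre with the whole set, uniformly in the field, is taken from the proof of the weak pinned distance theorem \cite{OpenAI}.

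In Section \ref{sec:inverse} we prove that two points of $P$ are rarely congruent modulo a relevant prime, unless $P$ concentrates on a curve. This is an inverse sieve statement in the spirit of Helfgott and Venkatesh \cite{HV}, Walsh \cite{Walsh} and Paredes \cite{Paredes}. We prove it by the determinant method \cite{BP,HB}.

Section \ref{sec:dichotomy} contains the proof of Theorem \ref{thm:dichotomy}, and Section \ref{sec:curve} that of Theorem \ref{thm:curve}. Theorems \ref{thm:main} and \ref{thm:example} are proved in Section \ref{sec:end}.

\section{A Pinned Larger Sieve}\label{sec:sieve}

\subsection{Heights}

Let $K$ be a number field of degree $d$. A \emph{place} $v$ is either a nonzero prime ideal $\fp$, with $|x|_\fp=(\mathrm N\fp)^{-\ord_\fp x}$, or one of the $d$ embeddings $\sigma:K\to\C$, with $|x|_\sigma=|\sigma(x)|$. The product formula says that $\prod_v|x|_v=1$ for $x\in K^*$.

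For a vector $x$, let $\|x\|_\fp$ be the maximum norm and let $\|x\|_\sigma$ be the Euclidean norm. The height
\[
h(x)=\sum_v\log\|x\|_v\geq0
\]
depends only on the projective point $x$. For points of $\PP^1$ or $\PP^2$, it is $d$ times the absolute logarithmic Weil height, up to an error $O(d)$. A vector is \emph{primitive at $\fp$} if $\|x\|_\fp=1$.

In Sections \ref{sec:sieve}, \ref{sec:inverse} and \ref{sec:dichotomy}, $L$ is an integer larger than a suitable absolute constant. We assume that $d\leq L$ and that all the given points have $h(x)\leq L$.

For two points $x,y$ of $\PP^1(K)$ or of $\PP^2(K)$, put
\[
\lambda_v(x,y)=-\log\frac{\|x\wedge y\|_v}{\|x\|_v\|y\|_v}\in[0,\infty].
\]
If $x\neq y$, then
\begin{equation}\label{prodformula}
\sum_v\lambda_v(x,y)=h(x)+h(y)-h(x\wedge y)\leq 2L.
\end{equation}
On $\PP^1$ the term $h(x\wedge y)$ vanishes, by the product formula.

At a prime we have $\lambda_\fp(x,y)=i_\fp(x,y)\log\mathrm N\fp$, where $i_\fp(x,y)$ is the largest $j$ such that $x\equiv y\pmod{\fp^j}$. Congruence modulo $\fp^j$ is an equivalence relation, so
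\begin{equation}\label{ultra}
\lambda_\fp(y,z)\geq\min\{\lambda_\fp(x,y),\lambda_\fp(x,z)\}.
\end{equation}
By \eqref{prodformula}, \emph{two distinct points are congruent modulo at most $3L$ primes}. Similarly, a point $p=(X:Y:Z)$ with $X\neq0$ lies on the line $X=0$ modulo at most $3L$ primes. Indeed, the nonnegative numbers $\log(\|p\|_v/|X|_v)$ have sum $h(p)$.

Finally, for $x,y\in\PP^1(K)$ the quantity $\rho_\sigma(x,y)=e^{-\lambda_\sigma(x,y)}$ is the chordal distance. It is the Euclidean distance between $\sigma(x)$ and $\sigma(y)$ on a sphere of diameter $1$ in $\R^3$.

\subsection{The sieve}

Let $\Sigma$ be a finite set of primes. For distinct $a,a'\in\PP^1(K)$, define
\[
\Delta(a,a')=\big(i_\fp(a,a')\big)_{\fp\notin\Sigma}.
\]
We give $\Delta(a,a)$ a separate formal value.

\begin{Proposition}\label{prop:sieve}
There are absolute constants $C_0,c_0>0$ with the following property. Let $\mu$ be a probability measure on finitely many points of $\PP^1(K)$, each of height at most $L$ and of mass at most $\alpha$. Put $k=C_0L(|\Sigma|+L)$.

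Then there is a function $\xi$ from the support of $\mu$ to $\{0,1\}$ such that the sets
\[
F(a,a')=\{a'':\Delta(a,a'')=\Delta(a,a'),\ \xi(a'')=\xi(a')\}
\]
satisfy $\mu(F(a,a'))\leq k\alpha$ with probability at least $c_0/L$. Here $a$ and $a'$ are chosen independently according to $\mu$.
\end{Proposition}

\begin{proof}
We may assume that $k\alpha<1$, since otherwise there is nothing to prove.

\emph{A positive kernel.} Put $T=e^{6L}$. For $\fp\in\Sigma$ and for each embedding $\sigma$, define
\[
G_\fp(x,y)=\min\{\lambda_\fp(x,y),2L\},\qquad
G_\sigma(x,y)=\frac12\int_0^T\left(e^{-\tau\rho_\sigma(x,y)^2}-e^{-\tau}\right)\frac{d\tau}{\tau}.
\]
Let $G$ be the sum of all these nonnegative kernels. Let $\lambda_*$ be the sum of the $\lambda_v$ over the same places.

Take distinct points $x,y$ of the support. By \eqref{prodformula} we have $G_\fp(x,y)=\lambda_\fp(x,y)$ and $\rho_\sigma(x,y)\geq e^{-2L}$. The integral defining $G_\sigma$ would equal $\lambda_\sigma$ if it were extended to infinity, and the omitted part is at most $1/(T\rho_\sigma^2)\leq e^{-2L}$. Hence
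\begin{equation}\label{Gapprox}
\lambda_*(x,y)-Le^{-2L}\leq G(x,y)\leq\lambda_*(x,y)\leq2L\qquad(x\neq y).
\end{equation}
On the diagonal we have $G_\sigma(x,x)\leq\frac12(1+\log T)\leq 4L$, and so
\begin{equation}\label{Gdiag}
G(x,x)\leq 4k/C_0.
\end{equation}

Write $Q(\nu,\nu')=\iint G\,d\nu\,d\nu'$. Each $G_\fp$ is an integral of indicator functions of equivalence relations, so it is positive semidefinite. The Gaussian kernels on $\R^3$ are positive semidefinite too. A constant kernel contributes nothing on a signed measure of total mass zero. Therefore, for every probability measure $\nu$ on the support, every embedding $\sigma$ and every interval $I\subset[0,T]$,
\begin{equation}\label{positive}
Q(\nu-\mu,\nu-\mu)\geq\frac12\int_I\iint e^{-\tau\rho_\sigma(x,y)^2}\,d(\nu-\mu)(x)\,d(\nu-\mu)(y)\,\frac{d\tau}{\tau}\geq0.
\end{equation}

\emph{The choice of $\xi$.} Fix one embedding $\sigma$ and use it to regard $\mu$ as a measure on $\R^3$. Let $\theta>0$ be a small absolute constant. Let $s$ be the least radius of a closed ball $B$ that is centred at a point of the support and has $\mu(B)\geq\theta$. We take $\xi$ to be the indicator function of $B$.

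If $C_0$ is large then $\alpha<\theta$, so $B$ contains two points of the support. Thus $s\geq e^{-2L}$, and $I=[s^{-2},2s^{-2}]$ is contained in $[0,T]$.

By the minimality of $s$, every cube of side $s/2$ has mass less than $\theta$. Summing over a tiling by such cubes, we find that $\int e^{-\tau|z-y|^2}d\mu(y)\ll\theta$ for all $z\in\R^3$ and $\tau\in I$. On the other hand, $e^{-\tau|x-y|^2}\geq e^{-8}$ for $x,y\in B$ and $\tau\in I$. If $\nu$ is supported in $B$, the double integral in \eqref{positive} is therefore at least $e^{-8}-O(\theta)$. We fix $\theta$ so small that this is at least $e^{-8}/2$. Then, for an absolute constant $c_1>0$,
\begin{equation}\label{surplus}
Q(\nu-\mu,\nu-\mu)\geq c_1\qquad\text{whenever $\nu$ is supported in $B$.}
\end{equation}

\emph{A lower bound.} Choose $a,a'$ independently according to $\mu$. Let $\nu$ be $\mu$ conditioned on $F=F(a,a')$, and choose $a''$ according to $\nu$. For fixed $a$, the sets $F(a,\cdot)$ partition the support. Hence $a''$ has law $\mu$. Moreover, given $a$ and $F$, the points $a'$ and $a''$ are independent with law $\nu$.

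Let $\cE$ be the event that $\mu(F)>k\alpha$, and let $q$ be the probability that $\cE$ fails. We must show that $q\gg1/L$.

Put $g(x)=\int G(x,y)\,d\mu(y)$ and $Q_0=Q(\mu,\mu)=\E\,g(a')$. By \eqref{Gapprox} and \eqref{Gdiag} we have $0\leq g\leq3L$, so
\[
\E\big[\one_\cE\, Q(\nu,\mu)\big]=\E\big[\one_\cE\, g(a')\big]\geq Q_0-3Lq.
\]
With probability at least $\theta-q$, the event $\cE$ holds and $a'\in B$. In that case $\nu$ is supported in $B$. We now use the identity
\[
Q(\nu,\nu)=2Q(\nu,\mu)-Q_0+Q(\nu-\mu,\nu-\mu),
\]
together with \eqref{positive} and \eqref{surplus}, to obtain
\begin{equation}\label{lower}
\E\big[\one_\cE\,G(a',a'')\big]\geq Q_0-6Lq+c_1(\theta-q).
\end{equation}

\emph{An upper bound.} On $\cE$, both $a'$ and $a''$ differ from $a$, because $F(a,a)=\{a\}$. Since $\Delta(a,a'')=\Delta(a,a')$, inequality \eqref{ultra} gives $\lambda_\fp(a',a'')\geq\lambda_\fp(a,a')$ for every $\fp\notin\Sigma$. If also $a'\neq a''$, then two applications of \eqref{prodformula} give
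\[
\lambda_*(a',a'')\leq h(a')+h(a'')-\sum_{\fp\notin\Sigma}\lambda_\fp(a,a')=h(a'')-h(a)+\lambda_*(a,a').
\]
By \eqref{Gapprox}, it follows that
\[
G(a',a'')\leq h(a'')-h(a)+G(a,a')+Le^{-2L}.
\]
When $a'=a''$, the last inequality fails by at most $4k/C_0+L\leq 5k/C_0$. Given $\cE$, this happens with probability at most $1/k$.

Since $a$ and $a''$ have the same law, we have $\E[\one_\cE(h(a'')-h(a))]\leq Lq$. Also $\E[\one_\cE\, G(a,a')]\leq Q_0$. Thus
\begin{equation}\label{upper}
\E\big[\one_\cE\,G(a',a'')\big]\leq Q_0+Lq+Le^{-2L}+5/C_0.
\end{equation}
Comparing \eqref{lower} and \eqref{upper}, we find that
\[
c_1(\theta-q)\leq7Lq+Le^{-2L}+5/C_0.
\]
As $C_0$ and $L$ are large, this gives $q\gg1/L$.
\end{proof}

\section{Congruent Pairs of Points}\label{sec:inverse}

The next lemma will stop the primes of Proposition \ref{prop:sieve} from cancelling when we pass from a pair of points to the line that they span.

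\begin{Lemma}\label{lem:inverse}
Let $P\subset\PP^2(K)$ consist of $N$ points of height at most $L$. Let $\cG$ be a set of primes such that, for each $\fp\in\cG$, at most $\eta N$ points of $P$ have the same reduction modulo $\fp$. Let $D\geq1$ and $R=\binom{D+2}{2}$, and suppose that no curve of degree at most $D$ contains more than $\gamma N$ points of $P$.

Let $\chi N^2$ be the number of ordered pairs of distinct points of $P$ that are congruent modulo some prime of $\cG$. Then
\[
\chi\ll \frac LD+R\gamma+R^3L\eta.
\]
\end{Lemma}

\begin{proof}
Choose $p_1,\dots,p_R\in P$ independently and uniformly, and fix coordinate vectors for them. Let $\Phi$ be the determinant of the $R\times R$ matrix whose $j$th row lists the monomials of degree $D$ evaluated at $p_j$. We first exclude two events.

The first event is that $\Phi=0$. The span of the first $j-1$ rows lies in a hyperplane, and this hyperplane corresponds to a curve of degree at most $D$. So the $j$th row lies in that span with probability at most $\gamma$. Hence $\Phi=0$ with probability at most $R\gamma$.

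The second event is that three distinct points among the $p_j$ are congruent modulo one prime of $\cG$. Two distinct points are congruent modulo at most $3L$ primes. Modulo each of these that lies in $\cG$, a third point is congruent to them with probability at most $\eta$. So this event has probability at most $3R^3L\eta$.

Suppose that neither event occurs. Then the $p_j$ are distinct. For each $\fp\in\cG$, the pairs $\{p_i,p_j\}$ that are congruent modulo $\fp$ are disjoint. Let $n_\fp$ be their number.

The ratio $|\Phi|_v/\prod_j\|p_j\|_v^D$ does not depend on the choice of coordinate vectors. It is at most $1$ at every place, by the ultrametric inequality or by Hadamard's inequality. At a prime $\fp\in\cG$, choose primitive vectors that agree modulo $\fp$ within each congruent pair. Subtracting rows shows that the ratio is at most $(\mathrm N\fp)^{-n_\fp}$. The product formula now gives
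\[
\log2\sum_{\fp\in\cG}n_\fp\leq D\sum_jh(p_j)\leq DRL.
\]
So at most $2DRL$ pairs $\{p_i,p_j\}$ are congruent modulo some prime of $\cG$. Taking expectations, we obtain
\[
\binom R2\chi\leq2DRL+\binom R2\left(R\gamma+3R^3L\eta\right).
\]
Since $R-1\geq D^2/2$, the lemma follows.
\end{proof}

\section{Sets that Avoid Curves}\label{sec:dichotomy}

We use two standard consequences of the Szemer\'edi--Trotter theorem \cite{ST}. Suppose that no line contains more than $M$ points of $P$.

First, for $t\geq2$ there are $O(N^2/t^3+N/t)$ lines with at least $t$ points of $P$. Summing dyadically, the number of pairs of points that span such a line is
\begin{equation}\label{richpairs}
O(N^2/t+NM).
\end{equation}

Second, if $M\leq N/2$ then $P$ spans $\gg N^2$ lines, by Beck's theorem \cite{Beck}. Some point of $P$ therefore lies on $\gg N$ of them. These lines meet $l_i$ in distinct points, so
\begin{equation}\label{trivial}
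|S_1|,\ |S_2|\gg N.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:dichotomy}]
Let $K$ be the field of definition. Form a matrix whose rows are the coefficient vectors of $l_1$, of $l_2$ and of a coordinate line missing $o$, each scaled to have an entry equal to $1$. This matrix has height $O(L)$. After applying it, we may assume that
\[
l_1=\{X=0\},\qquad l_2=\{Y=0\},\qquad o=(0:0:1).
\]
After increasing $L$ by a constant factor, we are in the setting of Section \ref{sec:sieve}. We assume that no curve of degree at most $L^3$ contains more than $N/L^8$ points of $P$, since otherwise the first alternative holds. Put
\[
W=\exp\sqrt{\log N\log L},\qquad\eta=1/W.
\]
Our goal is to prove that $|S_1||S_2|\geq N^3/(M_0W^{O(1)})$. This is trivial if $\log N<441\log L$, and it follows from \eqref{trivial} if $M_0>\eta^3N$. We may therefore assume that
\[
\eta\leq L^{-21},\qquad M_0\leq\eta^3N.
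\]

For $p=(X:Y:Z)\in P$, let $a(p)=(X:Y)$ be its projection from $o$. Then $h(a(p))\leq L$. Let $\mu$ be the law of $a(p)$ for a uniformly random $p\in P$. Every point has $\mu$-mass at most $\alpha=M_0/N$.

\emph{Good primes.} Call a prime $\fp$ \emph{bad} if at least one of the following holds:
\begin{itemize}
\item some residue class modulo $\fp$ contains $a(p)$ for more than $\eta N$ points $p\in P$;
\item one of $l_1,l_2$ contains more than $\eta N$ points of $P$ modulo $\fp$.
\end{itemize}
Call the other primes \emph{good}, and let $\Sigma$ be the set of bad primes.

For a prime of the first kind, there are at least $\eta^2N^2-M_0N\geq\eta^2N^2/2$ pairs $(p,q)$ for which $a(p)$ and $a(q)$ are distinct but congruent. Each pair arises from at most $3L$ primes, so there are at most $6L/\eta^2$ such primes. Similarly, there are at most $6L/\eta$ primes of the second kind. Hence $|\Sigma|\leq 12L/\eta^2$. We apply Proposition \ref{prop:sieve} to $\mu$ and $\Sigma$. It provides a function $\xi$, and its parameter satisfies $k\leq W^{O(1)}$.

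Modulo a good prime, at most $\eta N$ points of $P$ have the same reduction. If that reduction is $o$, the points lie on $l_1$ modulo the prime. If it is not $o$, their projections from $o$ are congruent.

\emph{Cores.} Some points of $P$ may be congruent to $o$ modulo good primes, and we will need to recognise these primes cheaply. We use a greedy argument familiar from work on sunflowers \cite{ALWZ}.

For $p\in P$, let $E(p)$ be the set of good primes modulo which $p\equiv o$. Then $|E(p)|\leq3L$. Put $\beta=\eta L^3$. For a set $J$ of good primes, define
\[
P_J=\{p\in P:J\subset E(p)\},\qquad
\widehat J=\{\fp\text{ good}:|P_{J\cup\{\fp\}}|>\beta|P_J|\}.
\]
Since $\sum_\fp|P_{J\cup\{\fp\}}|\leq3L|P_J|$, we have $|\widehat J|\leq3L/\beta$.

Given $q\in P$, start with $J=\emptyset$. As long as $E(q)\not\subset\widehat J$, add to $J$ a prime from $E(q)\setminus\widehat J$. Each step multiplies $|P_J|$ by at most $\beta$, and $q$ remains in $P_J$. So the process stops at a set $J(q)$ with
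\begin{equation}\label{core}
J(q)\subset E(q)\subset\widehat{J(q)},\qquad
|J(q)|\leq r:=\frac{\log N}{\log(1/\beta)}\ll\sqrt{\frac{\log N}{\log L}}.
\end{equation}

\emph{Useful pairs.} By Proposition \ref{prop:sieve}, at least $c_0N^2/L$ pairs $(p,q)\in P\times P$ satisfy
\begin{equation}\label{smallfibre}
\mu\big(F(a(p),a(q))\big)\leq k\alpha.
\end{equation}
We discard the pairs of the following five types.
\begin{enumerate}
\item[(a)] $a(p)=a(q)$. There are at most $M_0N$ such pairs.
\item[(b)] $p\neq q$, but $p\equiv q$ modulo a good prime. By Lemma \ref{lem:inverse} with $D=L^3$ and $\gamma=L^{-8}$, there are $O(N^2/L^2)$ such pairs.
\item[(c)] Modulo a good prime, $p$ and $q$ both lie on $l_1$ or both lie on $l_2$. There are at most $6L\eta N^2$ such pairs.
\item[(d)] $a(p)\equiv a(q)$ modulo a prime of $\widehat{J(q)}$. For each $q$ there are at most $(3L/\beta)\eta N=3N/L^2$ such $p$.
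\item[(e)] The line $pq$ contains more than $L^2$ points of $P$. By \eqref{richpairs}, there are $O(N^2/L^2)$ such pairs.
\end{enumerate}
In total we discard $O(N^2/L^2)$ pairs. Since $L$ is large, $\gg N^2/L$ pairs satisfying \eqref{smallfibre} remain. We call them \emph{useful}.

\emph{Signatures.} The \emph{signature} of a point $x\neq o$ of $\PP^2(K)$ is the sequence $(i_\fp(x,o))_{\fp\text{ good}}$. We claim that for a useful pair $(p,q)$, the points $l_1\cap pq$ and $l_2\cap pq$ have the same signature $m$, and that
\begin{equation}\label{signature}
m_\fp=i_\fp(p,o)+i_\fp(q,o)+i_\fp(a(p),a(q)).
\end{equation}

Fix a good prime $\fp$, and choose vectors $p=(X,Y,Z)$ and $q=(X',Y',Z')$ that are primitive at $\fp$. The line $pq$ has coefficient vector $u=p\times q$, which is primitive at $\fp$ because we discarded type (b). Its last entry $u_3=XY'-YX'$ is nonzero because we discarded type (a). We have
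\[
l_1\cap pq=(0:u_3:-u_2),\qquad l_2\cap pq=(u_3:0:-u_1).
\]
If $\fp$ divided both $u_2$ and $u_3$, then $u_1$ would be a unit at $\fp$, and so $\fp$ would divide $X$ and $X'$. This is excluded by (c). Hence $(0,u_3,-u_2)$ is primitive, and $i_\fp(l_1\cap pq,o)=\ord_\fp u_3$. The same argument applies to $l_2\cap pq$.

Finally, $i_\fp(p,o)=\min\{\ord_\fp X,\ord_\fp Y\}$, and likewise for $q$. By the definition of $i_\fp(a(p),a(q))$, the right side of \eqref{signature} therefore equals $\ord_\fp u_3$. This proves the claim.

\emph{Counting pairs with a given signature.} Let $n(m)$ be the number of useful pairs with signature $m$. Let $S_i(m)$ be the set of points of $S_i\setminus\{o\}$ with signature $m$. A point of $S_1(m)$ and a point of $S_2(m)$ determine a line. Since we discarded type (e),
\begin{equation}\label{count1}
n(m)\leq L^4|S_1(m)||S_2(m)|.
\end{equation}

For a second bound, suppose that $n(m)>0$. By \eqref{signature}, the support of $m$ has at most $9L$ elements, and it contains $E(q)$ for every pair $(p,q)$ counted by $n(m)$. By \eqref{core}, there are at most $(9L+1)^r\leq W^{O(1)}$ possibilities for $J=J(q)$.

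Fix $p$, $J$ and the value of $\xi(a(q))$. For $\fp\in\widehat J$ we have $i_\fp(a(p),a(q))=0$, since we discarded type (d). For the other good primes we have $i_\fp(q,o)=0$ by \eqref{core}, and so
\[
i_\fp(a(p),a(q))=m_\fp-i_\fp(p,o).
\]
Thus $\Delta(a(p),a(q))$ is determined, and hence so is the set $F(a(p),a(q))$. By \eqref{smallfibre}, at most $k\alpha N=kM_0$ points $q$ project into this set. It follows that
\begin{equation}\label{count2}
n(m)\leq2(9L+1)^rkM_0N\leq W^{O(1)}M_0N.
\end{equation}

Take the geometric mean of \eqref{count1} and \eqref{count2} and sum over $m$. For each $i$ the sets $S_i(m)$ are disjoint, so the Cauchy--Schwarz inequality gives
\[
\frac{N^2}{L}\ll\sum_mn(m)\leq W^{O(1)}(M_0N)^{1/2}\sum_m\big(|S_1(m)||S_2(m)|\big)^{1/2}
\leq W^{O(1)}\big(M_0N|S_1||S_2|\big)^{1/2}.
\]
Since $L\leq W$, this proves the theorem.
\end{proof}

\section{Sets on Curves}\label{sec:curve}

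We follow Elekes \cite{Elekes} in constructing about $N^2$ curves that are rich in $S_1\times S_2$. To keep the dependence on $D$ polynomial, we count incidences with a grid partition, as in the work of Solymosi and de Zeeuw \cite{SdZ}.

\begin{proof}[Proof of Theorem \ref{thm:curve}]
Let $\cC$ be the curve, regarded as an irreducible complex curve. Apply a real projective transformation so that $l_1$ is the line at infinity and $l_2$ is the vertical axis. Write affine points as $t=(a_t,b_t)$, so that $a_t\neq0$ for $t\in P$. We identify $S_1$ with a set of slopes and $S_2$ with a set of intercepts, ignoring the point $o$.

A line meets $\cC$ in at most $D$ points. We may therefore replace $P$ by a subset of $n\geq N/D$ points with distinct first coordinates. We may assume that $n\geq200D^3$, since otherwise the result is trivial.

\emph{A family of curves.} For $u,w\in P$, consider the rational functions on $\cC$ given by
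\[
x_u(t)=\frac{b_t-b_u}{a_t-a_u},\qquad y_w(t)=b_w-a_wx_w(t).
\]
These are the slope of the line $tu$ and the intercept of the line $tw$. Each takes any given value at most $D$ times.

Let $\gamma_{u,w}\subset\C^2$ be the closure of the image of $t\mapsto(x_u(t),y_w(t))$. It is an irreducible curve, and it is not a horizontal or vertical line. Its degree is at most $2D$, since a generic line pulls back to the intersection of $\cC$ with a curve of degree at most two.

We claim that a given curve $\gamma$ equals $\gamma_{u,w}$ for at most $4D^4$ pairs $(u,w)$. Fix a branch of $\cC$ along which $a_t\to\infty$, and let $s\in\C\cup\{\infty\}$ be the limit of $b_t/a_t$ along it.
\begin{itemize}
\item If $s$ is finite, then $(x_u(t),y_w(t))\to(s,b_w-sa_w)$, and this point lies on $\gamma$. So $b_w-sa_w$ has at most $2D$ possible values.
\item If $s=\infty$, then $x_u(t)\to\infty$ and $y_w(t)/x_u(t)\to-a_w$. This gives a point at infinity of $\gamma$, so $a_w$ has at most $2D$ possible values.
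\end{itemize}
In both cases $w$ lies on one of $2D$ lines, which leaves at most $2D^2$ choices.

Now fix $w$, and fix $t\in\cC$ whose first coordinate is not that of any point of $P$. Since $(x_u(t),y_w(t))\in\gamma$, the slope $x_u(t)$ has at most $2D$ possible values. So $u$ lies on one of $2D$ lines through $t$, which again leaves at most $2D^2$ choices. This proves the claim.

We can therefore choose $\Pi\subset P\times P$ with $|\Pi|\geq n^2/(4D^4)$ such that the curves $\gamma_{u,w}$, for $(u,w)\in\Pi$, are distinct. For $(x,y)\in S_1\times S_2$, define
\[
\Pi(x,y)=\{(u,w)\in\Pi:\ x_u(t)=x\text{ and }y_w(t)=y\text{ for some }t\in P\setminus\{u,w\}\}.
\]
These sets have three properties.
\begin{enumerate}
\item[(i)] Every element of $\Pi$ lies in at least $(n-2)/D$ of them.
\item[(ii)] Two distinct elements of $\Pi$ lie together in at most $4D^2$ of them.
\item[(iii)] For each $(x,y)$, the points $(a_u,a_w)$ with $(u,w)\in\Pi(x,y)$ lie in the zero set of a nonzero real polynomial of degree at most $2D^3$.
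\end{enumerate}
Property (i) holds because $x_u$ takes each value at most $D$ times. Property (ii) is B\'ezout's theorem for the two corresponding curves.

For (iii), consider the set $V$ of affine points $(t,u,w)\in\cC\times\cC\times\cC$ with
\[
b_t-b_u=x(a_t-a_u),\qquad a_t(b_w-y)=a_w(b_t-y).
\]
Each $t$ allows finitely many $u$, and each $t\neq(0,y)$ allows finitely many $w$. So $\dim V\leq1$. By B\'ezout's inequality, the degrees of the components of $V$ have sum at most $2D^3$. The projection of $V$ to the coordinates $(a_u,a_w)$ therefore lies in the zero set of a nonzero polynomial of degree at most $2D^3$. Its real part or its imaginary part proves (iii).

\emph{Counting incidences.} Let $r=\lceil10D^{3/2}n^{1/2}\rceil$, so that $r\leq n$. Divide $\R$ into $r$ intervals, each containing at most $2n/r$ of the numbers $a_u$. This divides the $(a_u,a_w)$-plane into $r^2$ boxes, each containing at most $4n^2/r^2$ elements of $\Pi$. Choose the dividing lines to avoid these elements, and not to be contained in any of the zero sets in (iii).

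Each zero set has $O(D^6)$ connected components \cite{Milnor}, and it meets the dividing lines in $O(D^3r)$ points. Hence it meets $O(D^6r)$ boxes. It follows that $|\Pi(x,y)|$ is at most $O(D^6r)$ plus the number of pairs of distinct elements of $\Pi(x,y)$ that share a box. Summing over $(x,y)$ and using (i) and (ii), we obtain
\[
\frac{|\Pi|(n-2)}{D}\leq O\big(D^6r|S_1||S_2|\big)+4D^2\cdot|\Pi|\cdot\frac{4n^2}{r^2}.
\]
By the choice of $r$, the last term is at most half of the left side. Therefore
\[
|S_1||S_2|\gg\frac{|\Pi|n}{D^7r}\gg\frac{n^{5/2}}{D^{25/2}}\geq\frac{N^{5/2}}{D^{15}}.\qedhere
\]
\end{proof}

\section{The Main Bound and Its Sharpness}\label{sec:end}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
Put $W=\exp\sqrt{\log N\log L}$. The result is trivial if $L>N$, so we may assume that $L\leq W$. Apply Theorem \ref{thm:dichotomy}. Its second alternative gives the result, because $M_0\leq M$.

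In the first alternative, some irreducible curve of degree at most $L^{O(1)}$ contains at least $N/L^{O(1)}$ points of $P$. If this curve is a line, then $M\geq N/L^{O(1)}$, and \eqref{trivial} gives
\[
|S_1||S_2|\gg N^2\geq \frac{N^3}{ML^{O(1)}}.
\]
If it is not a line, we apply Theorem \ref{thm:curve} to the points on it and obtain $|S_1||S_2|\gg N^{5/2}/L^{O(1)}$. In both cases the theorem follows from $L\leq W$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:example}}

\begin{proof}
Let $X,Y$ be positive integers. Let $n$ be the number of coprime pairs $(x,y)$ with $1\leq x\leq X$ and $1\leq y\leq Y$. Since the sum of $p^{-2}$ over all primes $p$ is less than $1/2$, we have $XY/2\leq n\leq XY$. For an integer $Z\geq n$, put
\[
P=\{(x:y:z):1\leq x\leq X,\ 1\leq y\leq Y,\ \gcd(x,y)=1,\ 1\leq z\leq Z\},
\]
where $x,y,z$ are integers. Let $l_1=\{x=0\}$ and $l_2=\{y=0\}$.

The set $P$ has $N=nZ$ points. It is covered by $n$ lines through $o$, with $Z$ points on each. Any other line contains at most $n$ points of $P$. So the largest number of collinear points is $M=Z$, and the complexity is $O(\log N)$.

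The line through $(x:y:z)$ and $(x':y':z')$ meets $l_1$ at
\[
(0:x'y-xy':x'z-xz').
\]
Hence $|S_1|\leq(2XY+1)(2XZ+1)\ll NX$. By symmetry, $|S_2|\ll NY$. In particular,
\[
|S_1||S_2|\ll N^2XY\ll N^3/M,
\]
and we are free to divide the factor $N/M$ between $X$ and $Y$ as we please.

To prove the theorem, take $X=Y$ and $Z=\lfloor n^{(1-\delta)/\delta}\rfloor$. This is at least $n$, since $\delta\leq1/2$. Then $Z\leq N^{1-\delta}$ and $X\ll N^{\delta/2}$, so both shadows have size $O(N^{1+\delta/2})$. A rational projective transformation moves the whole configuration into the affine plane.
\end{proof}

\end{document}
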